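\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Chern numbers of Fano manifolds of index divisible by $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear relations between the Chern numbers of Fano manifolds whose first Chern class is divisible by $N$. Kodaira vanishing gives the relations $\chi(X,K^{k/N})=0$ for $0<k<N$, and H\"ohn asked in 1991 whether there are others. We prove that for every $N$ there are no others in all sufficiently large dimensions. Additional relations exist if and only if $N\ge 3$, and they form a finite-dimensional space. We also classify the genera that vanish on these manifolds and show that every other genus is determined by its values on them.
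\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ and let $N\ge2$ be an integer. One calls $X$ an $N$-manifold if $c_1(X)$ is divisible by $N$. Suppose that $X$ also carries a K\"ahler metric of positive Ricci curvature, which by Yau's theorem~\cite{Yau} means that $X$ is Fano. Then Kodaira vanishing gives
\begin{equation}\label{eq:kodaira}
  \chi_k(X):=\chi\bigl(X,K_X^{k/N}\bigr)=0,\qquad k=1,\ldots,N-1.
\end{equation}
By the Riemann--Roch theorem these are linear relations between Chern numbers. The genera $\chi_k$ occur as cusp values of the elliptic genus of level $N$~\cite{HBJ,Hoehn}, and together they form H\"ohn's genus $\widetilde A_N$. In~\cite[p.~57, footnote~4]{Hoehn} H\"ohn asked whether rational cobordism contains further obstructions to the existence of such a metric on an $N$-manifold.

Earlier work concerns Pontryagin numbers for $N=2$, where $\chi_1$ is the $\widehat A$-genus. Dessai~\cite{Dessai} checked in a finite range of dimensions that Ricci-positive spin manifolds span the kernel of $\widehat A$ in rational spin bordism. G.~H\"ohn and P.~H\"ohn~\cite{HH} recently proved this in all dimensions, using intersections of quadrics. To our knowledge the question has not been settled for Chern numbers, or for $N\ge3$ beyond the dimensions in which Fano $N$-manifolds are classified.

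In this paper we answer the question for all $N$. The main result is Theorem~\ref{th:main}: \emph{there is a number $n_0(N)$ such that for $n\ge n_0(N)$ every Chern number that vanishes on all $n$-dimensional Fano $N$-manifolds is a linear combination of $\chi_1,\ldots,\chi_{N-1}$.} Complete intersections in products of projective spaces suffice to detect all other Chern numbers. For $N=2$ the statement holds in every dimension (Theorem~\ref{th:two}), which contains the theorem of~\cite{HH}. For $N\ge3$ it fails in dimension $N$, where the quadric is the only example (Proposition~\ref{prop:three}). So further obstructions exist exactly when $N\ge3$, and only in finitely many dimensions. Our proof does not give an explicit value of $n_0(N)$.

The argument of~\cite{HH} is an induction on the dimension, which reduces the problem to first order deformations of the $\widehat A$-genus. We use the same reduction for $N=2$. For $N\ge3$ the induction has no base, and one has to show that the classes missing in low dimensions do not propagate through products. We regard cobordism classes as functions on the space of genera. The rescalings of the $\chi_k$ form finitely many curves in this space, and Fano $N$-manifolds span an algebra of functions vanishing on them. We show that this algebra has no other common zeros (Theorem~\ref{th:zeros}), and that it separates points and tangent vectors away from the curves (Theorem~\ref{th:separation}). Both proofs use the dynamics of the doubling map of the formal group. We also show that in high degrees the algebra approximates the ideal of the curves to any order (Proposition~\ref{prop:approx}). This step is an interpolation problem for Hilbert polynomials, whose forced zeros fill a window of integers. The three statements together imply the main theorem.

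\subsection{Notations}
\begin{enumerate}
  \item Dimensions are complex. A Chern number is a linear combination of the usual ones with complex coefficients. All the spans below are defined over $\bQ$, so the statements about them also hold rationally.
  \item $\Res\varphi\,\dd x$ is the coefficient of $x^{-1}$ in a Laurent series $\varphi$. In two variables $\Res\varphi\,\dd x\,\dd y$ is the coefficient of $x^{-1}y^{-1}$.
  \item For a graded space $M$ we write $M_n$, $M_{\ge n}$ and $M_{<n}$ for its parts in the indicated degrees. The product of two subspaces of an algebra is the span of the products of their elements.
  \item For $H\in\bC[[x]]$ and $P\in\bC[\lambda]$ we put $\langle H,P\rangle=(H(\dd/\dd\lambda)P)(0)$. Thus $\langle e^{\mu x},P\rangle=P(\mu)$.
  \item $\bC[\epsilon]$ is the algebra of dual numbers.
\end{enumerate}

\section{Cobordism classes of complete intersections}

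\subsection{Genera}
Let $s_j(X)$ be the sum of the $j$-th powers of the Chern roots of $X$. By the theorem of Milnor and Novikov (see~\cite{Milnor,HBJ}) the map
\[
  [X]\longmapsto\int_X\exp\Bigl(\sum_{j\ge1}t_js_j(X)\Bigr)
\]
identifies $\Omega^U\otimes\bC$ with the graded ring $R=\bC[t_1,t_2,\ldots]$, where $\deg t_j=j$. Chern numbers in dimension $n$ are linear forms on $R_n$. Put $\partial_j=\partial/\partial t_j$. If $\theta\in R_{n-j}^*$ is the Chern number $P(s_1,s_2,\ldots)$, then $\theta\circ\partial_j$ is the Chern number $s_jP(s_1,s_2,\ldots)$.

Let
\[
  f(x)=x\exp\Bigl(-\sum_{j\ge1}t_jx^j\Bigr).
\]
A genus with values in a commutative $\bC$-algebra $B$ is a homomorphism $R\to B$. We identify it with the image of $f$, which is an arbitrary element of $x+x^2B[[x]]$. Replacing $f(x)$ by $f(\tau x)/\tau$ multiplies the values on $R_n$ by $\tau^n$. We call this a rescaling, and we allow $\tau=0$, which gives $f=x$.

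\subsection{Residue formulas}
Define
\[
  u_d=\frac{f(dx)}{f(x)^d}\quad(d\ge2),\qquad u=u_2,\qquad G=f(x)^{-N},\qquad
  u_{a,b}=\frac{f(ax+by)}{f(x)^af(y)^b}\quad(a,b\ge1).
\]
If $x$ and $y$ have degree $-1$, these series are homogeneous of degrees $d-1$, $1$, $N$ and $a+b-1$.

A smooth complete intersection $X$ of multidegree $(d_1,\ldots,d_c)$ in $\bP^{r+\sum d_i-1}$ has dimension $r-1+\sum(d_i-1)$, and its first Chern class is $r$ times the hyperplane class. The normal bundle sequence gives
\begin{equation}\label{eq:ci}
  [X]=\Res f(x)^{-r}\prod_iu_{d_i}(x)\,\dd x.
\end{equation}
Now take two complete intersections, of multidegrees $(d_i)$ and $(d'_i)$, whose first Chern classes are $r+a$ and $r'+b$ times the hyperplane classes. A smooth divisor $X$ of bidegree $(a,b)$ in their product has first Chern class of bidegree $(r,r')$, and
\begin{equation}\label{eq:ci2}
  [X]=\Res u_{a,b}\,f(x)^{-r}f(y)^{-r'}\prod_iu_{d_i}(x)\prod_iu_{d'_i}(y)\,\dd x\,\dd y.
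\end{equation}
When $r$ and $r'$ are positive multiples of $N$, both kinds of manifolds are connected Fano $N$-manifolds of positive dimension. Let $F\subset R$ be the span of all nonempty products of their classes. It is a graded subalgebra without unit.

\subsection{Twisted Todd genera}
Put $z=e^x$. For $0\le k\le N$ the genus $\chi_k$ corresponds to the series
\[
  f_k=z^{k/N}(1-z^{-1}).
\]
Since $f_{N-k}(x)=-f_k(-x)$, we have $\chi_{N-k}=(-1)^n\chi_k$ on $R_n$. The Todd genus $\chi_0$ equals $1$ on every connected Fano manifold. Let $J\subset R$ be the graded ideal with
\[
  J_n=R_n\cap\ker\chi_1\cap\dots\cap\ker\chi_{N-1}.
\]
By~\eqref{eq:kodaira} we have $F\subset J$.

For $f=f_k$ we have $u=(z+1)/(z-1)$. Put
\[
  \alpha=\frac{u+1}2=\frac z{z-1},\qquad\beta=\frac{u-1}2=\frac1{z-1}.
\]
Then $z=\alpha/\beta$, and
\begin{equation}\label{eq:values}
  u_d=\alpha^d-\beta^d,\qquad u_{a,b}=\alpha(x)^a\alpha(y)^b-\beta(x)^a\beta(y)^b,\qquad
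  G=G_k(u):=\alpha^{N-k}\beta^k,\qquad \dd x=-\frac{\dd u}{2\alpha\beta}.
\end{equation}

\subsection{Hilbert polynomials and windows}
We will often use the following fact. For $\varphi\in\bC((1/u))$,
\begin{equation}\label{eq:polynomial}
  \Res\varphi\,u^m\,\dd u=0\ \text{ for all }m\ge0\quad\Longleftrightarrow\quad\varphi\in\bC[u].
\end{equation}
For $p\in\bC[u]$, with $u=(z+1)/(z-1)$, define
\[
  \widehat p(\lambda)=\Res e^{\lambda x}p(u)\,\dd x.
\]
If $p$ is not constant, this is a polynomial of degree $\deg p-1$. For $i,j\ge1$ let $W_{i,j}(\lambda)=\prod_{-i<m<j}(\lambda-m)$.

\begin{Lemma}\label{lem:window}
Let $\pi\in\bC[u]$ be nonzero, and let $i,j\ge1$ be the multiplicities of the factors $\alpha,\beta$ in $\pi$.
\begin{enumerate}
  \item The greatest common divisor of the polynomials $\widehat{\pi p}$, $p\in\bC[u]$, is $W_{i,j}$. In particular, $\Res\pi\,\dd x=0$.
  \item If $\pi=\alpha^i\beta^j$, then $p\mapsto\widehat{\pi p}/W_{i,j}$ is a linear bijection $\bC[u]\to\bC[\lambda]$ that preserves degrees.
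\end{enumerate}
\end{Lemma}
\begin{proof}
By~\eqref{eq:values} and~\eqref{eq:polynomial}, a number $\lambda$ is a common zero if and only if $z^\lambda\pi/(\alpha\beta)\in\bC[u]$. The series $z^\lambda$ is a rational function of $z$ only for $\lambda\in\bZ$. As $z=\alpha/\beta$, the condition then reads $-i<\lambda<j$. At a common double zero $xz^\lambda\pi/(\alpha\beta)$ would also be a polynomial in $u$, but $x$ is not a rational function of $z$. This proves (1). Part (2) follows because $\deg\widehat{\pi p}=\deg W_{i,j}+\deg p$.
\end{proof}

\section{First order deformations}

For $0\le k\le N$ and $h=\sum_{j\ge1}h_jx^j$ let
\[
  D_{k,h}=\sum_jh_j\,\chi_k\circ\partial_j\;:\;R\to\bC.
\]
This is the derivative of the genus $f_ke^{-\epsilon h}$ at $\epsilon=0$. Put $\eta=1-x/(e^x-1)$. Euler's identity for homogeneous polynomials gives
\begin{equation}\label{eq:euler}
  D_{k,\,\eta-kx/N}=n\chi_k\quad\text{on }R_n.
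\end{equation}

\subsection{Test classes}
Let $\cP=\bC[U,V]$ with $\deg U=1$ and $\deg V=N$. For $g\in\cP$ we write $g(x)=g(u(x),G(x))\in R((x))$, and we write $g_k=g(u,G_k(u))\in\bC[u]$ for its value at $f_k$. The series
\[
  w=4u_3-3u_2^2
\]
has degree $2$. It equals $1$ at every $f_k$. It vanishes at $f=x$, so its coefficients lie in $R_{\ge1}$.

For $g,g'\in V\cP$, $a,b\ge1$ and $l\ge0$ put
\[
  T_l=\Res w(x)^l\,g(x)\,g'(y)\,u_{a,b}\,\dd x\,\dd y.
\]
By~\eqref{eq:ci2} we have $T_l\in F\cap(R_{\ge1})^l$. If $g$ and $g'$ are homogeneous, then $T_l$ has degree $2l+\deg g+\deg g'+a+b-3$.

\begin{Lemma}\label{lem:variation}
Suppose that $\alpha\beta$ divides $g_k$ and $g'_k$, which is automatic for $0<k<N$. Then for every $l$
\[
  D_{k,h}T_l=-\bigl\langle(1-e^{-x})h,\ \widehat{\alpha^ag_k}(a\lambda)\;\widehat{\alpha^bg'_k}(b\lambda)\bigr\rangle.
\]
\end{Lemma}
\begin{proof}
The integrand is the product of a series in $x$, a series in $y$, and $f(ax+by)$. The variation of the first factor contributes a series in $x$ multiplied by $u_{a,b}\,g'_k(u(y))$. By~\eqref{eq:values} this is a polynomial in $u(y)$ divisible by $\alpha(y)\beta(y)$, so its residue in $y$ vanishes. The variation of the second factor contributes zero in the same way. The variation of the third factor contributes
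\[
  -\Res H(ax+by)\,(\alpha^ag_k)(x)\,(\alpha^bg'_k)(y)\,\dd x\,\dd y,\qquad H=(1-e^{-x})h.
\]
It remains to write $H(ax+by)$ as $H(\dd/\dd\lambda)e^{\lambda(ax+by)}$ at $\lambda=0$.
\end{proof}

\subsection{Rigidity}

\begin{Lemma}\label{lem:quartic}
Let $h\in x\bC[[x]]$ and $m\ge1$. Suppose that $H=(1-e^{-x})h$ pairs to zero with all multiples of $\lambda^2(\lambda+1)^2$ of degree at most $m$. Then $h\in\bC x+\bC\eta+O(x^m)$.
\end{Lemma}
\begin{proof}
On polynomials of degree at most $m$ the form $\langle H,\cdot\rangle$ is a combination of values and first derivatives at $0$ and $-1$. Hence $H$ agrees modulo $x^{m+1}$ with a combination of $1,x,e^{-x},xe^{-x}$. This combination is $O(x^2)$, because $H$ is. Such combinations form the plane spanned by $(1-e^{-x})x$ and $(1-e^{-x})\eta=1-e^{-x}-xe^{-x}$.
\end{proof}

\begin{Lemma}\label{lem:rigid}
Fix $i,j\ge1$ and a nonzero $\pi\in\alpha\beta\,\bC[u]$. There is a constant $C$ with the following property. Let $m>C$ and $h\in x\bC[[x]]$, and suppose that
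\[
  \bigl\langle(1-e^{-x})h,\ \widehat{\alpha^{a+i}\beta^jp}(a\lambda)\;\widehat{\alpha^b\pi p'}(b\lambda)\bigr\rangle=0
\]
for all $a,b\ge1$ and $p,p'\in\bC[u]$ with $a+b+\deg p+\deg p'\le m$. Then $h\in\bC x+\bC\eta+O(x^{m-C})$.
\end{Lemma}
\begin{proof}
Let $i',j'$ be the multiplicities of $\alpha,\beta$ in $\pi$. Choose two distinct primes larger than $i,j,i',j'$, and let each of $a$ and $b$ run over these two primes. The zeros of $W_{a+i,j}(a\lambda)$ are simple and lie in $\frac1a\bZ\cap(-2,1)$. So the two polynomials $W_{a+i,j}(a\lambda)$ generate an ideal containing $\lambda(\lambda+1)$. The same holds for the two polynomials $W_{b+i',j'}(b\lambda)$. By Lemma~\ref{lem:window}(1) we can therefore write $\lambda^2(\lambda+1)^2$ as a finite sum of terms
\[
  P(\lambda)\,W_{a+i,j}(a\lambda)\;\widehat{\alpha^b\pi p'}(b\lambda),\qquad P\in\bC[\lambda].
\]
Fix one such sum, and let $C$ be the maximum of $a+b+\deg P+\deg p'$ over its terms. Multiply the sum by a polynomial of degree at most $m-C$. By Lemma~\ref{lem:window}(2) each term becomes one of the products in the hypothesis. Now apply Lemma~\ref{lem:quartic}.
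\end{proof}

\begin{Corollary}\label{cor:todd}
If $D_{0,h}$ vanishes on $F$, then $h=0$.
\end{Corollary}
\begin{proof}
Apply Lemma~\ref{lem:variation} to $g=V(U^2-1)p(U)$ and $g'=V(U^2-1)p'(U)$. Here $g_0=4\alpha^{N+1}\beta p$, so Lemma~\ref{lem:rigid} applies for all large $m$. Thus $h=\gamma x+\delta\eta$. For $r\in N\bZ_{>0}$ the Hilbert polynomial of $\bP^{r-1}$ and~\eqref{eq:euler} give
\[
  0=D_{0,h}[\bP^{r-1}]=\gamma\,r\Bigl(1+\frac12+\dots+\frac1{r-1}\Bigr)+\delta\,(r-1).
\]
Letting $r\to\infty$ we get $\gamma=\delta=0$.
\end{proof}

\section{Separation of genera}

For a genus $\rho:R\to B$ let $\cS\subset B((x))$ be the $\bC$-algebra generated by $G$ and all the $u_d$. By~\eqref{eq:ci},
\begin{equation}\label{eq:inF}
  \Res gG\,\dd x\in\rho(F)\qquad\text{for all }g\in\cS.
\end{equation}
The substitution $x\mapsto2x$ acts on the generators by
\begin{equation}\label{eq:doubling}
  u_d(2x)=u_{2d}/u^d,\qquad G(2x)=G^2/u^N.
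\end{equation}

\begin{Lemma}\label{lem:rankone}
If $B=\bC$ and $\cS=\bC[u]$, then $\rho$ is a rescaling of $\chi_k$ for some $0\le k\le N$.
\end{Lemma}
\begin{proof}
By~\eqref{eq:doubling} the substitution $x\mapsto2x$ induces a self-map of the projective $u$-line. It fixes $u=\infty$ with multiplier $2$. We apply Lemma~\ref{lem:dynamics} of the appendix. In its first case the coordinate $\zeta$ satisfies $\zeta(2x)=2\zeta(x)$, so it is proportional to $x$, and $f=x$. In its second case $\zeta(2x)=\zeta(x)^2$, so $\zeta=e^{\tau x}$ with $\tau\ne0$. Then $f^{-N}$ is proportional to $\zeta^j/(\zeta-1)^N$, which means that $f(x)=f_{N-j}(\tau x)/\tau$.
\end{proof}

\begin{Theorem}[Common zeros]\label{th:zeros}
A genus $\rho:R\to\bC$ vanishes on $F$ if and only if it is a rescaling of one of $\chi_1,\ldots,\chi_{N-1}$.
\end{Theorem}
\begin{proof}
The rescalings vanish on $F$ because $F\subset J$. Conversely, suppose that $\rho(F)=0$. Since $u$ has a simple pole, $\bC((x))=\bC[u]\oplus x\bC[[x]]$. If $\cS\ne\bC[u]$, then $\cS$ contains a nonzero element $g$ of positive order. Some product $u^ig^j$ has order exactly $N-1$, and this contradicts~\eqref{eq:inF}. So Lemma~\ref{lem:rankone} applies. The rescalings of $\chi_0$ and $\chi_N$ with $\tau\ne0$ do not vanish on $\bP^{N-1}$.
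\end{proof}

\begin{Theorem}[Separation of points and tangent vectors]\label{th:separation}
Let $B=\bC\times\bC$ or $B=\bC[\epsilon]$. If a genus $\rho:R\to B$ satisfies $\rho(F)=\bC\cdot1$, then $\rho(R)=\bC\cdot1$.
\end{Theorem}
\begin{proof}
The algebra $K=B((x))=B((1/u))$ has dimension $2$ over the field $K_0=\bC((1/u))$. Choose a linear form $\ell:B\to\bC$ with kernel $\bC\cdot1$, and extend it $K_0$-linearly to $\ell:K\to K_0$. The bilinear form $\ell(gg')$ on $K$ is nondegenerate. Write $G\,\dd x=\omega\,\dd u$, where $\omega$ is a unit of $K$. By~\eqref{eq:inF} and~\eqref{eq:polynomial},
\begin{equation}\label{eq:lattice}
  \ell(\cS\omega)\subset\bC[u].
\end{equation}

Suppose first that $\ell(\cS\omega)=0$. Then $\omega$ and $G\omega$ lie in $K_0$, and hence so do $G$ and $\dd x/\dd u$. It follows that $x\in K_0$, so $K_0=\bC((x))$. Thus $G$, and therefore $f$, has coefficients in $\bC$, as required.

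Now suppose that $\ell(\cS\omega)\ne0$. The algebra $K_0\cS$ equals $K_0$ or $K$, and in both cases the form $\ell(gg'\omega)$ is nondegenerate on it. Pair the elements of $\cS$ with a basis of $K_0\cS$ contained in $\cS$. By~\eqref{eq:lattice} this shows that $\cS$ is a finite torsion-free $\bC[u]$-module of rank at most $\dim_{K_0}K_0\cS\le2$.

Let $\cS'$ be the image of $\cS$ under a homomorphism $B\to\bC$. We claim that $\cS'$ has rank $1$. Otherwise $\cS\to\cS'$ is injective, so $\cS$ is a domain. Its fraction field $E$ has degree $2$ over $\bC(u)$, and $K=K_0\otimes_{\bC(u)}E$. This algebra is reduced, so $B=\bC\times\bC$. Let $Y$ be the smooth projective curve with function field $E$. The function $u$ has two simple poles on $Y$, one for each factor of $K$. The function $G$ has poles of order $N$ there, and no others, since it is integral over $\bC[u]$. By~\eqref{eq:doubling} the substitution $x\mapsto2x$ induces a self-map of $Y$, which fixes both poles with multiplier $2$. This contradicts Lemma~\ref{lem:dynamics}.

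So $\cS'$ has rank $1$ and is integral over $\bC[u]$, that is, $\cS'=\bC[u]$. The composition of $\rho$ with $B\to\bC$ does not vanish on $F$. By Lemma~\ref{lem:rankone} it is a rescaling of $\chi_0$ with $\tau\ne0$; recall that $\chi_N$ is such a rescaling.

If $B=\bC\times\bC$, we get two parameters $\tau_1,\tau_2$. Evaluating on $\bP^{N-1}$ and on the $N$-dimensional quadric gives $\tau_1^{N-1}=\tau_2^{N-1}$ and $\tau_1^N=\tau_2^N$. So $\tau_1=\tau_2$. If $B=\bC[\epsilon]$, then after rescaling $\rho=\chi_0+\epsilon D_{0,h}$, where $D_{0,h}$ vanishes on $F$. By Corollary~\ref{cor:todd} we have $h=0$.
\end{proof}

\section{Chern numbers in large dimensions}

\subsection{Chern numbers with a large part}
Let $L_n(m)\subset R_n^*$ be the space of forms
\[
  \sum_{j=n-m}^n\theta_j\circ\partial_j,\qquad\theta_j\in R_{n-j}^*.
\]
These are the Chern numbers in which each monomial contains some $s_j$ with $j\ge n-m$. Such a monomial has at most $m+1$ factors, so $L_n(m)$ vanishes on $(R_{\ge1})^{m+2}$.

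\begin{Lemma}\label{lem:large}
Fix $m\ge1$. For large $n$ no nonzero element of $L_n(m)$ vanishes on $F_n$.
\end{Lemma}
\begin{proof}
Let $n>2m$, and suppose that $\sum_{j=n-m}^ns_jP_j(s_1,\ldots,s_m)$ vanishes on $F_n$. Put $e=2m+2$. Describe a complete intersection in $\bP^{\mu_1-1}$ with $-\mu_d$ equations of degree $d$, $2\le d\le e$, by the vector $\mu\in\bZ^e$. Put $\sigma_j(\mu)=\sum_{d=1}^e\mu_dd^j$. The dimension is $\sigma_0-1$, the number $r$ in~\eqref{eq:ci} is $\sigma_1$, and $s_j$ is $\sigma_j$ times the $j$-th power of the hyperplane class. Hence
\begin{equation}\label{eq:sigma}
  \sum_{j=n-m}^n\sigma_j(\mu)\,P_j(\sigma_1(\mu),\ldots,\sigma_m(\mu))=0
\end{equation}
whenever $\sigma_0=n+1$, $\sigma_1\in N\bZ_{>0}$ and $\mu_2,\ldots,\mu_e\le0$.

Any $e$ distinct forms $\sigma_j$ are linearly independent, since generalized Vandermonde determinants with positive nodes are nonzero. Fix a basis $\nu_0,\ldots,\nu_m$ of the lattice $\sigma_0=\dots=\sigma_m=0$, and a positive integer $C$ that bounds the absolute values of its entries. These do not depend on $n$. The square matrix $(\sigma_j(\nu_i))$, $n-m\le j\le n$, is invertible. If $\mu_2,\ldots,\mu_e\le-C$, we can subtract~\eqref{eq:sigma} for $\mu$ from~\eqref{eq:sigma} for each $\mu+\nu_i$. We conclude that all $P_j(\sigma_1(\mu),\ldots,\sigma_m(\mu))$ vanish.

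The functions $\sigma_1,\mu_3,\ldots,\mu_e$ are affine coordinates on the hyperplane $\sigma_0=n+1$. Let $\sigma_1/N$ run over $1,\ldots,m+1$, and let each of $-\mu_3,\ldots,-\mu_e$ run over $C,\ldots,C+m$. For large $n$ we have
\[
  -\mu_2=n+1-\sigma_1+\sum_{d\ge3}(d-1)\mu_d\ge C
\]
on this grid. Since $P_j$ has degree at most $m$, the function $P_j(\sigma_1,\ldots,\sigma_m)$ vanishes on the whole hyperplane. The forms $\sigma_0,\ldots,\sigma_m$ are independent, so $P_j=0$.
\end{proof}

\begin{Lemma}\label{lem:shape}
Fix $m\ge1$. For large $n$ every form $\Phi\in R_n^*$ that vanishes on $(J_{\ge m})^2$ can be written as
\[
  \Phi=\sum_{k=1}^{N-1}D_{k,h^{(k)}}+\Psi,\qquad h^{(k)}\in x\bC[[x]],\quad\Psi\in L_n(m).
\]
\end{Lemma}
\begin{proof}
Let $p\in R_n$ be annihilated by all forms on the right. We have to show that $p\in(J_{\ge m})^2$. The polynomial $p$ does not involve $t_j$ for $j\ge n-m$. By homogeneity it vanishes to second order at all rescalings of $\chi_1,\ldots,\chi_{N-1}$.

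These rescalings embed $R/J$ in $\bC[\tau]^{N-1}$, with $t_2\mapsto-\tau^2/24$. So $R/J$ is finite over $\bC[t_2]$, and there is a $q$ such that $S=\bC[t_1,\ldots,t_q]$ maps onto $R/J$. For $j>q$ choose a homogeneous $\tilde t_j\in J$ with $\tilde t_j-t_j\in S$. Then $R=S[\tilde t_j:j>q]$. The ideal $J\cap S$ defines a reduced curve in $\bC^q$. Its singular locus is finite and invariant under rescaling, so it is contained in the origin. Hence a homogeneous element of $S$ of large degree that vanishes to second order on the curve lies in $(J\cap S)^2$.

Expand $p$ in the variables $\tilde t_j$. Its constant term lies in $(J\cap S)^2$, and its linear coefficients lie in $J\cap S$. Fix finitely many homogeneous generators of $J\cap S$, and let $C\ge\max(q,m)$ bound their degrees. Then $p$ is a linear combination of products of these generators, of $t_1,\ldots,t_q$, and of the $\tilde t_j$ with $j<n-m$. Each product has at least two factors in $J$, and for large $n$ all its factors have degree at most $n-m$.

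In such a product let $\xi$ have the largest degree among the factors in $J$, and let $\xi'$ be another factor in $J$. If $\deg\xi\ge m$, split the product into $\xi$ and the rest. Otherwise all factors have degree at most $C$. Multiply $\xi$ by factors other than $\xi'$, one at a time, until the degree first reaches $m$. The rest then has degree at least $n-m-C\ge m$. In both cases the product lies in $(J_{\ge m})^2$.
\end{proof}

\subsection{Approximation along the curves}

\begin{Proposition}\label{prop:approx}
Fix $m\ge1$. Then $J_n\subset F+(J_{\ge m})^2$ for large $n$. Consequently, for each $e\ge1$ we have $J_n\subset F+J^e$ for large $n$.
\end{Proposition}
\begin{proof}
Let $\Phi\in R_n^*$ vanish on $F$ and on $(J_{\ge m})^2$. We show that $\Phi$ is a combination of $\chi_1,\ldots,\chi_{N-1}$. Below $k$ runs over $1,\ldots,N-1$, and constants depend only on $N$ and $m$.

Write $\Phi=D+\Psi$ as in Lemma~\ref{lem:shape}, where $D=\sum_kD_{k,h^{(k)}}$ is defined on all of $R$. Let $\iota$ be the automorphism that multiplies $R_j$ by $(-1)^j$. It exchanges $\chi_k$ and $\chi_{N-k}$, so $\frac12(D+(-1)^nD\circ\iota)$ has the same form as $D$. We may therefore assume that $D$ vanishes on $R_j$ for $j\not\equiv n\pmod2$.

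Consider the test classes $T_l$ for homogeneous $g,g'$ with $\deg T_0\le n-2m-4$. If $\deg T_0\not\equiv n\pmod 2$, then $DT_0=0$. Otherwise $\deg T_l=n$ for some $l\ge m+2$. Then $\Phi(T_l)=\Psi(T_l)=0$, and Lemma~\ref{lem:variation} gives $DT_0=DT_l=0$. By linearity, $DT_0=0$ for all $g,g'\in V\cP$ with $\deg g+\deg g'+a+b\le n-2m-1$.

To isolate one value of $k$ we use
\[
  E^{(k)}=V\prod_{k'\ne k}\bigl(V-G_{k'}(U)\bigr)\in V\cP.
\]
Its value at $f_{k'}$ is zero for $k'\ne k$, and its value $\pi_k$ at $f_k$ is a nonzero element of $\alpha\beta\,\bC[u]$. Take $g=Vp(U)$ and $g'=E^{(k)}p'(U)$. By Lemma~\ref{lem:variation} the series $h^{(k)}$ satisfies the hypothesis of Lemma~\ref{lem:rigid} with $i=N-k$, $j=k$ and $\pi=\pi_k$, the degree bound being $n$ minus a constant. Hence $h^{(k)}\in\bC x+\bC\eta+O(x^{n-C})$ for a constant $C$. Using~\eqref{eq:euler} we obtain
\[
  \Phi=D'+\sum_k\delta_k\chi_k+\Psi',\qquad D'=\sum_k\gamma_k\,\chi_k\circ\partial_1,\qquad\Psi'\in L_n(C).
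\]

As before, we may assume that $D'$ vanishes in the degrees of parity opposite to $n$. For $i\ge0$ and $j\ge1$ the class $\Res w^lu^iG^j\,\dd x$ lies in $F\cap(R_{\ge1})^l$. The series $u_d$ do not depend on $t_1$, and $\partial_1G=NxG$. So the value of $D'$ on this class is
\[
  Nj\sum_k\gamma_k\Res x\,u^iG_k^j\,\dd x,
\]
which does not depend on $l$. The argument used for $T_l$ shows that it vanishes when $i+Nj\le n-2C-4$. Dividing by $Nj$ and taking linear combinations, we get $\sum_k\gamma_k\Res x\,g_k\,\dd x=0$ for all $g\in V\cP$ of degree at most $n-2C-4$. For $g=E^{(k)}p(U)$ this says that $\gamma_k$ times the derivative of $\widehat{\pi_kp}$ at $0$ vanishes. By Lemma~\ref{lem:window}(1) that derivative is nonzero for some fixed $p$. Thus all $\gamma_k$ vanish for large $n$.

Now $\Psi'$ vanishes on $F_n$, so $\Psi'=0$ by Lemma~\ref{lem:large}. This proves the first assertion.

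The second assertion is trivial for $e=1$. If $J_{\ge m}\subset F+J^e$, then $(J_{\ge m})^2\subset F+J^{e+1}$. So it follows from the first assertion by induction on $e$.
\end{proof}

\subsection{The span of Fano manifolds}

\begin{Theorem}[No further obstructions in large dimensions]\label{th:main}
For every $N\ge2$ there is a number $n_0(N)$ such that $F_n=J_n$ for all $n\ge n_0(N)$. Thus in these dimensions a Chern number vanishes on all Fano $N$-manifolds if and only if it is a linear combination of $\chi(X,K^{k/N})$, $1\le k\le N-1$.
\end{Theorem}
\begin{proof}
Let $A=\bC\oplus F$. We prove that the graded $A$-module $M=J/F$ is finite-dimensional. First we show that it is finite over a finitely generated subalgebra, and then that the generators act nilpotently.

Let $I=FR$. For $n\ge\max(N,3)$ the hypersurface of degree $d=n+2-N$ in $\bP^{n+1}$ lies in $F$ and has $s_n=d(n+2-d^n)\ne0$. So $R/I$ is generated by finitely many of the $t_j$. By Theorem~\ref{th:zeros} and the Nullstellensatz, $J^e\subset I$ for some $e$. Therefore $J^{2e+1}\subset I^2J=F^2J$. By Proposition~\ref{prop:approx} the quotient $M/F^2M=J/(F+F^2J)$ vanishes in all degrees from some $m$ on. In particular $F_{\ge m}M\subset F^2M$, so
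\[
  FM=F_{<m}M+F^2M.
\]
The graded Nakayama lemma gives $FM=F_{<m}M$. Hence $M/F_{<m}M$ is finite-dimensional, and $M$ is a finite module over the algebra generated by the finite-dimensional space $F_{<m}$.

It now suffices to show that $M[\xi^{-1}]=0$ for every nonzero homogeneous $\xi\in F$. We have
\[
  M[\xi^{-1}]=R[\xi^{-1}]/A[\xi^{-1}],
\]
so $R[\xi^{-1}]$ is a finite $A[\xi^{-1}]$-module. Suppose that $M[\xi^{-1}]\ne0$. By Nakayama's lemma it has a nonzero fibre at some maximal ideal $\mathfrak n$ of $A[\xi^{-1}]$. The residue field at $\mathfrak n$ has at most countable dimension over $\bC$, so it equals $\bC$. Thus $R[\xi^{-1}]/\mathfrak nR[\xi^{-1}]$ is a finite-dimensional $\bC$-algebra of dimension at least $2$. It has a quotient $B$ isomorphic to $\bC\times\bC$ or to $\bC[\epsilon]$. The resulting genus $\rho:R\to B$ sends $F$ to scalars and $\xi$ to a nonzero scalar. In particular $\rho$ is surjective and $\rho(F)=\bC\cdot1$. This contradicts Theorem~\ref{th:separation}.
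\end{proof}

\begin{Corollary}
For large even $n$ the Fano $N$-manifolds of dimension $n$ span $\Omega^{SO}_{2n}\otimes\bQ$ if $N$ is odd, and the kernel of the $\widehat A$-genus if $N$ is even.
\end{Corollary}
\begin{proof}
By Theorem~\ref{th:main}, a Pontryagin number that vanishes on them has the form
\[
  \sum_k\delta_k\chi_k=\sum_k\delta_k\int e^{(1/2-k/N)s_1}\widehat A.
\]
It does not involve $s_1$, while $\widehat A$ is a series in $s_2,s_4,\ldots$ with a nonzero term in each even degree. Hence $\sum_k\delta_k(1/2-k/N)^i=0$ for $i=2,4,\ldots,n$. For large $n$ this forces $\delta_k+\delta_{N-k}=0$ whenever $k\ne N/2$. Since $\chi_k=\chi_{N-k}$ on $R_n$, only the term $\chi_{N/2}=\widehat A$ can remain.
\end{proof}

\section{Example: small dimensions}

\subsection{Level two}

\begin{Theorem}\label{th:two}
If $N=2$, then $F_n=J_n$ for all $n$.
\end{Theorem}
\begin{proof}
Here $R/J=\bC[t_2]$. So $R=\bC[t_2][\tilde t_j:j\ne2]$, where the $\tilde t_j$ generate $J$. A homogeneous polynomial that vanishes to second order at $\chi_1$ therefore lies in $J^2$.

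As in~\cite{HH} we argue by induction on $n$. Let $\Phi\in R_n^*$ vanish on $F_n$, with $n\ge1$. By induction $\Phi$ vanishes on $J^2$, so $\Phi=D_{1,h}$ for some $h$. As in the proof of Proposition~\ref{prop:approx}, we may assume that $D_{1,h}$ vanishes in the degrees of parity opposite to $n$.

Take the test classes with $a=b=1$, $g=VU^i$ and $g'=V$. Then $\deg T_0=i+3$. Since $D_{1,h}T_l$ does not depend on $l$, it vanishes for $0\le i\le n-3$. By Lemmas~\ref{lem:variation} and~\ref{lem:window}(2), with $W_{2,1}=\lambda(\lambda+1)$, the series $(1-e^{-x})h$ pairs to zero with all multiples of $\lambda^2(\lambda+1)^2$ of degree at most $n+1$. Lemma~\ref{lem:quartic} and~\eqref{eq:euler} give
\[
  \Phi=\gamma\,\chi_1\circ\partial_1+\delta\chi_1.
\]
If $n$ is even, the first term is zero, because $\chi_1$ vanishes in odd degrees. If $n$ is odd, then $[\bP^n]\in F$. The zeros of its Hilbert polynomial are simple, so $\chi_1(\partial_1[\bP^n])\ne0$, and $\gamma=0$.
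\end{proof}

\subsection{Higher levels}

\begin{Proposition}\label{prop:three}
For $N\ge3$ there is a Chern number in dimension $N$ that vanishes on all Fano $N$-manifolds and is not a combination of $\chi_1,\ldots,\chi_{N-1}$. In particular, $n_0(N)>N$.
\end{Proposition}
\begin{proof}
By the theorem of Kobayashi and Ochiai~\cite{KO}, a Fano manifold of dimension $N$ whose first Chern class is divisible by $N$ is a quadric. On the other hand $\dim R_N\ge N$, and $\chi_{N-k}=\pm\chi_k$ on $R_N$. So $\dim J_N\ge N-\lfloor N/2\rfloor\ge2$.
\end{proof}

For $N=n=3$ the quadric has $(c_1^3,c_1c_2,c_3)=(54,24,4)$. The relations~\eqref{eq:kodaira} reduce to $4c_1^3=9c_1c_2$, and the additional relation is $c_1c_2=6c_3$.

\appendix

\section{Self-maps of curves}

The following lemma is a variant of the classical description of the exceptional set of a rational map.

\begin{Lemma}\label{lem:dynamics}
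Let $\sigma$ be a nonconstant self-map of a smooth connected projective curve $Y$. Let $P$ be a nonempty reduced divisor that consists of fixed points of $\sigma$ with multiplier $2$. Let $u$ and $G$ be rational functions with polar divisors $P$ and $NP$ such that $\sigma^*G=G^2/u^N$. Then $Y\simeq\bP^1$ and $P$ is a single point. In a suitable coordinate $\zeta$ one of the following holds:
\begin{enumerate}
  \item $\sigma(\zeta)=2\zeta$, $P=\{0\}$, and $G$ is proportional to $\zeta^{-N}$;
  \item $\sigma(\zeta)=\zeta^2$, $P=\{1\}$, and $G$ is proportional to $\zeta^j/(\zeta-1)^N$ with $0\le j\le N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Delta\ne0$ be the divisor of zeros of $G$, and let $\Sigma$ be its support. The function $G^2/u^N$ has poles on $P$, and $u$ is regular elsewhere. Hence $\sigma^*\Delta\le2\Delta$. So $\deg\sigma\le2$ and $\sigma^{-1}(\Sigma)\subset\Sigma$. Since $\sigma$ is surjective, it permutes $\Sigma$, and each point of $\Sigma$ has exactly one preimage.

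Let $\deg\sigma=1$. Then $\sigma$ is an automorphism of infinite order with a fixed point, so $Y\simeq\bP^1$, and we can take $\sigma(\zeta)=2\zeta$. This forces $P=\{0\}$ and $\Sigma=\{\infty\}$.

Let $\deg\sigma=2$. The points of $\Sigma$ are critical, so $Y\simeq\bP^1$ and $|\Sigma|\le2$ by the Riemann--Hurwitz formula. If $\sigma$ exchanged two points of $\Sigma$, it would be conjugate to $\zeta\mapsto\zeta^{-2}$, all of whose fixed points have multiplier $-2$. So $\sigma$ fixes a point of $\Sigma$. Put this point at $\infty$ and a point of $P$ at $0$. After scaling the coordinate, $\sigma$ becomes the polynomial $v\mapsto2v+v^2$, which is $\zeta\mapsto\zeta^2$ for $\zeta=1+v$. Its only fixed point with multiplier $2$ is $\zeta=1$, and its critical points are $0$ and $\infty$. Thus $P=\{1\}$ and $\Sigma\subset\{0,\infty\}$.
\end{proof}

\end{document}
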